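\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{probl}{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}

\title[Moment problem for algebras generated by a seminormed space]{Moment problem for\\ algebras generated by a seminormed space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a unital commutative real algebra generated by a vector space $V$ with a seminorm $q$. For Hilbertian $q$, Infusino, Kuhlmann, Kuna and Michalski characterized, by a concentration condition on $V$, the functionals on $A$ represented by a Radon measure on the characters that are $q$-continuous on $V$. We extend their criterion to every seminorm by testing concentration on homogeneous polynomials up to a degree $\deg q\in\NN\cup\{\infty\}$, which equals $1$ in the Hilbertian case. If $V$ has the bounded approximation property or countable dimension, we prove that no concentration criterion of smaller degree exists. For measures on $L^t$, $1<t<\infty$, the exact degree is $\lceil t/2\rceil$. For measures on the Schatten class of exponent $t$ it is $t/2$ if $t$ is an even integer, and infinite otherwise.
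\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a unital commutative $\RR$-algebra and let $V\subseteq A$ be a linear subspace that generates it. We write $X(A)$ for the set of characters $A\to\RR$, with the topology of pointwise convergence. A Radon measure $\nu$ on $X(A)$ \emph{represents} a linear functional $L$ on $A$ if
$$
L(a)=\int_{X(A)}\alpha(a)\dd\nu(\alpha)\qquad\text{for all }a\in A.
$$
It is \emph{carried by} a set $M$ if some Borel subset of $M$ has full measure. We study the following question, posed by Infusino, Kuhlmann, Kuna and Michalski \cite{IKKM}.

\begin{probl}
Let $\tau_V$ be a vector topology on $V$. Which linear functionals $L$ on $A$ with $L(1)=1$ have a representing Radon measure carried by the characters whose restriction to $V$ is $\tau_V$-continuous?
\end{probl}

The classical results concern the symmetric algebra of a nuclear space, see \cite{BY75}, \cite[Chapter 5]{BK95} and \cite{Sch18}. Compactly supported representing measures have been characterized without nuclearity in \cite{GIKM18}, \cite{IKKM23} and \cite{At26}. In \cite[Section 3]{IK17} it is asked how far one can go beyond the compact case with no assumption on $V$.

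Our starting point is the main theorem of \cite{IKKM} (Theorems 2.5 and 2.8 there), which builds on \cite{IKKM22}. It treats the case when $\tau_V$ comes from a Hilbertian seminorm $q$. It says that $L$ solves the Problem if and only if its restrictions to the subalgebras generated by finite dimensional subspaces of $V$ have representing measures forming a $p$-concentrated family, for some Hilbertian seminorm $p$ with $\tr(p/q)<\infty$. Concentration means that $v\in V$ is uniformly small in probability when $p(v)$ is small.

This is a moment version of Sazonov's theorem \cite{Sa58}, and there is a known obstruction to extending the latter. By work of Mushtari \cite{Mu73,Mu80}, a separable Banach space on which an analogue of Sazonov's theorem holds embeds into $L^0$, and the converse is true under the metric approximation property (see also \cite[Chapter VI]{VTC87}). This excludes measures on $L^t$ for $t>2$. In the moment problem, however, a whole algebra is given, and concentration can also be tested on products of generators. Both of our main results come from this observation.

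First, we remove the Hilbertian hypothesis. To each seminorm $q$ we attach a number $\deg q\in\NN\cup\{\infty\}$, defined by a polynomial inequality for the dual norm. Theorem~\ref{main} states that the criterion of \cite{IKKM}, with a suitable notion of trace, holds for \emph{every} seminorm $q$ once concentration is tested on the homogeneous polynomials of degree at most $\deg q$. Hilbertian seminorms have degree $1$, and for them we recover the theorem of \cite{IKKM}. A version for all metrizable or barrelled locally convex spaces is Corollary~\ref{lcs}.

Second, we prove that this degree is optimal for each individual seminorm, provided that $V$ has the bounded approximation property or countable dimension. For every integer $d<\deg q$, Theorem~\ref{sharp} constructs two functionals. The first solves the Problem and the second does not, yet the second inherits every concentration property of degree at most $d$ from the first. Hence no other choice of trace condition can give a criterion in degree $d$. For the remaining spaces $V$ we prove only the weaker lower bound of Remark~\ref{noAP}.

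The degree can be computed. For instance, let $V=C_c^\infty(\RR^n)$. With the supremum norm the representing measures live on finite signed measures, and the degree is $1$. With the $L^u$-norm, $1<u<\infty$, they live on $L^t$, where $1/u+1/t=1$, and the degree is $\lceil t/2\rceil$. Thus quadratic test polynomials suffice for $L^3$ and $L^4$, while linear ones do not. With the $L^1$-norm the degree is infinite.

In degree $1$ our results are moment counterparts of Mushtari's. In infinite degree the criterion is elementary and close to Prokhorov's condition. The main new points are the criteria in finite degree $d\ge2$ and the determination of the exact degree. Several tools are borrowed. Stable variables replace Gaussian ones as in the theory of radonifying maps of Schwartz and Kwapie\'n \cite{Sw81}. Our separation arguments follow Pietsch \cite{Pi67} and Lindenstrauss and Pe{\l}czy\'nski \cite{LP68}. The series in Lemma~\ref{anti} is modelled on that of LePage, Woodroofe and Zinn \cite{LWZ81}. The definition of the degree is related to Kurzweil's separating polynomials \cite{Ku54}.

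Section~\ref{prelim} introduces traces and the degree, and proves the basic finite dimensional estimate. Section~\ref{results} contains the concentration condition, the criterion, its optimality and the locally convex version. In Section~\ref{examples} we compute the degree for Lebesgue spaces and Schatten classes. The Appendix compares our trace with the Hilbertian one.

\section{Preliminaries}\label{prelim}

All functionals $L$ are \emph{normalized}, i.e.\ $L(1)=1$. The algebraic dual $V^*$ carries the topology of pointwise convergence. We regard the symmetric algebra $S(V)$ as an algebra of polynomial functions on $V^*$, and denote by $\iota\colon S(V)\to A$ the canonical surjection. Restriction to $V$ identifies $X(A)$ homeomorphically with the common zero set of $\ker\iota$ in $V^*$.

Throughout, $Q$ is a subset of $A$ containing $0$, for example a quadratic module, and $K_Q$ is the set of characters that are non-negative on $Q$. Since $\ker\iota\subseteq\iota^{-1}(Q)$, we have
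\begin{equation}\label{KQ}
K_Q=\{x\in V^*: a(x)\ge0\text{ for all }a\in\iota^{-1}(Q)\}.
\end{equation}
The choice $Q=\{0\}$ gives $K_Q=X(A)$.

For a seminorm $q$ on $V$ and $x\in V^*$ put $q'(x):=\sup\{|x(v)|:q(v)\le1\}\in[0,\infty]$, and
$$
V'_q:=\{q'<\infty\},\qquad D:=\{q'\le1\},\qquad X_q(A):=X(A)\cap V'_q .
$$
The set $D$ is compact. Let $\F(q)$ be the collection of finite non-empty subsets of $\{v\in V:q(v)\le1\}$, and set $\|x\|_F:=\max_{w\in F}|x(w)|$ for $F\in\F(q)$.

We say that $(V,q)$ has the \emph{bounded approximation property} (BAP) if the completion of $V/\ker q$ has it. By density, there is then a constant $\lambda$ with the following property. For all $F\in\F(q)$ and $\eta>0$ there is a map $P=\sum_{j=1}^n x_j(\cdot)v_j$, with $x_j\in V'_q$ and $v_j\in V$, such that
\begin{equation}\label{BAP}
q(Pv)\le\lambda q(v)\quad(v\in V),\qquad q(w-Pw)\le\eta\quad(w\in F).
\end{equation}

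\subsection{Gauges, traces and the degree of a seminorm}

For $k\in\NN=\{1,2,\dots\}$ let $H_k$ be the $k$-th homogeneous component of $S(V)$. Its elements are called \emph{forms}. For $d\in\NN\cup\{\infty\}$ let $H_{\le d}$ be the union of the $H_k$ with $k\in\NN$, $k\le d$. Thus $H_{\le1}=V$. To compare forms of different degrees we put
$$
[a](x):=|a(x)|^{1/k}\qquad(a\in H_k,\ x\in V^*),
$$
so that $[a](tx)=|t|\,[a](x)$ for $t\in\RR$.

\begin{dfn}\label{gauge}
Let $H$ be one of the sets $H_k$ or $H_{\le d}$. A \emph{gauge} on $H$ is a function $p\colon H\to[0,\infty)$ such that $p(ta)=|t|^{1/k}p(a)$ for all $t\in\RR$ and all $a\in H$ of degree $k$. For $r>0$ let $\tr_r(p/q)$ be the least constant $T\ge0$ such that
$$
\sum_{i=1}^n p(a_i)^r\le T\max_{x\in D}\sum_{i=1}^n[a_i](x)^r\qquad\text{for all }n\in\NN,\ a_1,\dots,a_n\in H,
$$
with $\tr_r(p/q)=\infty$ if there is none. We say that $p$ has \emph{finite trace} w.r.t.\ $q$ if $\tr_r(p/q)<\infty$ for all $r\in(0,1]$.
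\end{dfn}

Every seminorm is a gauge on $V$, and the inequality above is then the one defining $r$-summing operators. For two Hilbertian seminorms, finite trace has its usual meaning (Proposition~\ref{hilbert}).

\begin{dfn}\label{degree}
The \emph{degree} $\deg q$ is the least $d\in\NN$ for which there are $s\in(0,1]$ and $C>0$ with the following property. For every $F\in\F(q)$ there is a finite sum $\phi=\sum_i[a_i]^s$, with $a_i\in H_{\le d}$, such that
$$
\phi\ge\|\cdot\|_F^s\ \text{ on }V^*\qquad\text{and}\qquad\phi\le C\ \text{ on }D .
$$
If there is no such $d$, we set $\deg q:=\infty$.
\end{dfn}

The following standard separation argument will be used three times.

\begin{lem}\label{sep}
Let $K$ be a non-empty compact Hausdorff space and $\mathcal C\subseteq C(K)$ a convex cone with $\max f\ge0$ for all $f\in\mathcal C$. Then there is a Radon probability $m$ on $K$ with $\int f\dd m\ge0$ for all $f\in\mathcal C$.
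\end{lem}

\begin{proof}
The open convex cone of strictly negative functions does not meet $\mathcal C$. By the Hahn--Banach theorem, some non-zero continuous functional is non-positive on the former and non-negative on $\mathcal C$. This functional is positive, so a positive multiple of it is given by a Radon probability.
\end{proof}

If $T=\tr_r(p/q)<\infty$, the lemma applies to the functions $T\sum_i[a_i]^r-\sum_ip(a_i)^r$ on $D$. It gives Pietsch's domination: there is a Radon probability $m$ on $D$ with
\begin{equation}\label{pietsch}
p(a)^r\le T\int_D[a]^r\dd m\qquad\text{for all }a\in H.
\end{equation}

\subsection{Probabilities on finite dimensional seminormed spaces}

For $0<\beta\le2$, a \emph{$\beta$-stable} variable is a real random variable $\theta$ with $\EE e^{it\theta}=e^{-|t|^\beta}$. It satisfies $\EE|\theta|^\alpha<\infty$ for $0<\alpha<\beta$. If $\theta_1,\dots,\theta_n$ are independent copies and $y\in\RR^n$, then $\sum_i\theta_iy_i$ has the law of $\|y\|_\beta\,\theta$, where $\|y\|_\beta=(\sum_i|y_i|^\beta)^{1/\beta}$. From $1-e^{-1}=\EE(1-\cos\theta)\le\frac12+2\PP(|\theta|\ge1)$ we get
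\begin{equation}\label{tail}
\PP(|\theta|\ge1)\ge\tfrac1{16}.
\end{equation}

\begin{lem}\label{levy}
Let $0<\alpha\le\beta\le2$ and $n\in\NN$. There are finitely many linear functionals $l_j$ on $\RR^n$ with $\|y\|_\beta^\alpha\le\sum_j|l_j(y)|^\alpha\le2\|y\|_\beta^\alpha$ for all $y\in\RR^n$.
\end{lem}

\begin{proof}
We may assume $\alpha<\beta$. Then $\EE|\sum_i\theta_iy_i|^\alpha=\|y\|_\beta^\alpha\,\EE|\theta|^\alpha$. Approximate the $\theta_i$ in $L^\alpha$ by finitely valued variables. The corresponding expectations are finite sums of the required type, and they converge uniformly on $\{\|y\|_\beta=1\}$. Rescale a sufficiently good approximation.
\end{proof}

The next estimate takes the place of the Gaussian estimate \cite[Lemma 1.6]{IKKM}.

\begin{lem}\label{minlos}
Let $k\in\NN$ and $0<r<s\le2k$, and let $p$ be a gauge on $H_k$ with $T:=\tr_r(p/q)<\infty$. Let $W\subseteq V$ be a finite dimensional subspace, $\mu$ a probability on $W^*$, and $\eps,\delta>0$. Suppose that $\mu(|a|>1)\le\eps$ for all $a\in H_k\cap S(W)$ with $p(a)\le\delta$.

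If $a_1,\dots,a_n\in H_k\cap S(W)$ and $\phi:=\sum_i[a_i]^s\le C$ on $D$, then
$$
\mu(\phi>\rho^s)\le16\big(\eps+\gamma\,TC^{r/s}(\delta\rho)^{-r}\big)\qquad\text{for all }\rho>0,
$$
where $\gamma<\infty$ depends only on $r$, $s$ and $k$.
\end{lem}

\begin{proof}
Let $\theta,\theta_1,\dots,\theta_n$ be independent and $(s/k)$-stable, and put $\gamma:=\EE|\theta|^{r/k}$. Consider the random form $\xi:=\sum_i\theta_ia_i$. For fixed $x$, the variable $\xi(x)$ has the law of $\phi(x)^{k/s}\theta$. Hence \eqref{tail} and Fubini's theorem give
$$
\tfrac1{16}\,\mu(\phi>\rho^s)\le\EE\,\mu(|\xi|>\rho^k).
$$
Let $\bar p(a)^r$ denote the right-hand side of \eqref{pietsch}. Then $\bar p$ is continuous on the span of the $a_i$, and
$$
\EE\,\bar p(\xi)^r=\gamma T\int_D\phi^{r/s}\dd m\le\gamma TC^{r/s}.
$$
If $\bar p(\xi)\le\delta\rho$, then $p(\rho^{-k}\xi)\le\delta$ and so $\mu(|\xi|>\rho^k)\le\eps$. Therefore
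$$
\EE\,\mu(|\xi|>\rho^k)\le\eps+\PP(\bar p(\xi)>\delta\rho),
$$
and Markov's inequality finishes the proof.
\end{proof}

\section{Main results}\label{results}

\subsection{Concentration in higher degree}

Let $J$ be the directed set of unital subalgebras of $A$ generated by finite dimensional subspaces of $V$. A \emph{local solution for $(L,Q)$} is a family $\{\nu_S:S\in J\}$ in which $\nu_S$ is a Radon measure on $X(S)$ that represents $L|_S$ and is carried by $K_{Q\cap S}\subseteq X(S)$. No compatibility between the $\nu_S$ is required. We omit $Q$ when $Q=\{0\}$. If $a\in S(V)$ and $\iota(a)\in S$, we view $a$ as the function $\alpha\mapsto\alpha(\iota(a))$ on $X(S)$.

\begin{dfn}
Let $p$ be a gauge on $H$. A local solution is \emph{$p$-concentrated} if for every $\eps>0$ there is $\delta>0$ such that
\begin{equation}\label{conc}
\nu_S(|a|\ge1)\le\eps\qquad\text{whenever }S\in J,\ a\in H,\ \iota(a)\in S,\ p(a)\le\delta.
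\end{equation}
\end{dfn}

For a seminorm $p$ on $H=V$ this is \cite[Definition 2.1]{IKKM}.

A \emph{projective family} $\mu=\{\mu_W\}$ consists of probabilities $\mu_W$ on $W^*$, one for each finite dimensional subspace $W\subseteq V$, that are compatible with the restriction maps. Expressions such as $\mu(|a|>1)$ are computed with any sufficiently large $W$. We use Prokhorov's theorem \cite[\S4, no.~2]{Bou69} in the following form. Suppose that for every $\eps>0$ there is a compact $K\subseteq V^*$ whose image in each $W^*$ has $\mu_W$-measure at least $1-\eps$. Then the $\mu_W$ are the marginals of a Radon probability on $V^*$.

The next lemma is a variant of the projective limit construction of \cite{IKKM22}.

\begin{lem}\label{glue}
For every local solution $\{\nu_S\}$ for $(L,Q)$ there is a projective family $\mu$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\mu(|a|>1)\le\sup\{\nu_S(|a|\ge1):S\in J,\ \iota(a)\in S\}$ for all $a\in S(V)$.
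\item Suppose that for each $\eps>0$ there is a seminorm $q_\eps$ on $V$ such that $\mu(\|\cdot\|_F>1)\le\eps$ for all $F\in\F(q_\eps)$. Then $L$ has a representing Radon measure $\nu$ carried by $K_Q$ with $\nu(q_\eps'\le1)\ge1-\eps$ for all $\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
For $S\supseteq W$ let $\nu_{S,W}$ be the image of $\nu_S$ on $W^*$. It represents $L\circ\iota$ on $S(W)$. The set of all probabilities on $W^*$ with these moments is weakly compact. Indeed, it is tight, and each polynomial is uniformly integrable because its square has a fixed integral.

Choose an ultrafilter on $J$ containing all the sets $\{S:S\supseteq S_0\}$, and let $\mu_W$ be the weak limit of $\nu_{S,W}$ along it. Then $\mu$ is projective and $\mu_W$ represents $L\circ\iota$ on $S(W)$. The portmanteau inequality for open sets gives (i). It also gives $\mu(a<0)=0$ for $a\in\iota^{-1}(Q)$.

For (ii), fix $W$ and let $F$ increase to a countable set that is dense in $\{w\in W:q_\eps(w)\le1\}$ for the Euclidean topology. This shows that
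$$
B_W:=\{x\in W^*:|x(w)|\le q_\eps(w)\text{ for all }w\in W\}
$$
satisfies $\mu_W(B_W)\ge1-\eps$. By the Hahn--Banach theorem, $B_W$ is the image of the compact set $\{q'_\eps\le1\}$. Prokhorov's theorem yields a Radon probability $\nu$ on $V^*$ with marginals $\mu_W$.

The preimages of the $B_W$ form a downward directed family of closed sets with intersection $\{q'_\eps\le1\}$. Since $\nu$ is Radon, $\nu(q'_\eps\le1)\ge1-\eps$. By \eqref{KQ}, the complement of $K_Q$ is a union of open null sets, so it is null. Thus $\nu$ is carried by $K_Q$ and represents $L$.
\end{proof}

\subsection{The case when $\tau_V$ is generated by an arbitrary seminorm}

\begin{thm}\label{main}
Let $A$ be generated by $V$, let $q$ be any seminorm on $V$, and let $d\in\NN\cup\{\infty\}$ satisfy $d\ge\deg q$. For a normalized linear functional $L$ on $A$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
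\item $L$ has a representing Radon measure carried by $K_Q\cap X_q(A)$.
\item There are a gauge $p$ on $H_{\le d}$ of finite trace w.r.t.\ $q$ and a $p$-concentrated local solution for $(L,Q)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (b), and let $\mu$ be given by Lemma~\ref{glue}. For each $\eps>0$, property (i) and \eqref{conc} show that Lemma~\ref{tight} below applies. Hence the hypothesis of Lemma~\ref{glue}(ii) holds, with every $q_\eps$ a positive multiple of $q$. This gives (a).

Conversely, let $\nu$ be as in (a). Its images $\nu_S$ on the spaces $X(S)$ form a local solution for $(L,Q)$. For $a\in H_{\le d}$ put
\begin{equation}\label{defp}
p(a):=\inf\Big\{t>0:\int_{X_q(A)}\log\Big(1+\frac{[a](x)}{t(1+q'(x))}\Big)\dd\nu(x)\le1\Big\}.
\end{equation}
For $0<r\le1$ and $y\ge0$ we have $\log(1+y)\le r^{-1}\log(1+y^r)\le y^r/r$. Therefore
$$
p(a)^r\le\frac1r\int_{X_q(A)}[a]\Big(\frac{x}{1+q'(x)}\Big)^r\dd\nu(x).
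$$
Since $x/(1+q'(x))\in D$, the function $p$ is a gauge with $\tr_r(p/q)\le1/r$.

If $p(a)\le\delta$, then by monotone convergence the integral in \eqref{defp} is at most $1$ for $t=\delta$. By Markov's inequality, for every $R>0$,
\begin{equation}\label{necessary}
\nu(|a|\ge1)\le\nu(q'>R)+\Big(\log\Big(1+\frac1{\delta(1+R)}\Big)\Big)^{-1}.
\end{equation}
Taking first $R$ large and then $\delta$ small proves \eqref{conc}.
\end{proof}

\begin{lem}\label{tight}
Let $d\ge\deg q$, let $p$ be a gauge on $H_{\le d}$ of finite trace w.r.t.\ $q$, and let $\mu$ be a projective family. Let $\eps,\delta>0$ and suppose that $\mu(|a|>1)\le\eps$ whenever $p(a)\le\delta$. Then there is $R>0$ such that
$$
\mu(\|\cdot\|_F>R)\le\kappa_d\,\eps\qquad\text{for all }F\in\F(q),
$$
where $\kappa_d:=32d$ for $d<\infty$ and $\kappa_\infty:=1$.
\end{lem}

\begin{proof}
Let $d<\infty$, and take $s$ and $C$ from Definition~\ref{degree}. Given $F$, split the corresponding function as $\phi=\phi_1+\dots+\phi_d$, where $\phi_k$ collects the forms of degree $k$. Each $\phi_k$ is at most $C$ on $D$. By Lemma~\ref{minlos} with $r=s/2$, there is $\rho>0$, independent of $F$, with $\mu(\phi_k>\rho^s)\le32\eps$ for all $k\le d$. Put $R:=d^{1/s}\rho$. If $\|x\|_F>R$, then $\phi_k(x)>\rho^s$ for some $k$. The claim follows.

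Let $d=\infty$, and take $R>2\tr_1(p/q)/\delta$. Given $F$, choose an even $k$ with $|F|^{1/k}\le2$ and put $a:=R^{-k}\sum_{w\in F}w^k$. Then $[a]\le2/R$ on $D$, so $p(a)\le\delta$. Moreover, $\|x\|_F>R$ implies $a(x)>1$.
\end{proof}

\begin{rem}
A Hilbertian seminorm has degree $1$ by Theorem~\ref{Lp}. Concentration w.r.t.\ a gauge implies concentration w.r.t.\ every larger one. So, by Proposition~\ref{hilbert}, for Hilbertian $q$ and $d=1$ one may take $p$ in (b) to be a Hilbertian seminorm with $\tr(p/q)<\infty$. Theorem~\ref{main} then becomes \cite[Theorem 2.5]{IKKM} if $Q=\{0\}$, and \cite[Theorem 2.8]{IKKM} if $Q$ is a quadratic module.
\end{rem}

\subsection{Optimality of the degree}

In this subsection $A=S(V)$. We fix $d\in\NN$, put
$$
r:=\frac1{2d},
$$
and write $\mathcal P_d$ for the space of all elements of $S(V)$ of degree at most $d$, homogeneous or not.

\begin{thm}\label{sharp}
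Suppose that $d<\deg q$, and that $(V,q)$ has the BAP or $V$ has countable dimension. Then there are normalized linear functionals $L_0,L_1$ on $S(V)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each $L_i$ has exactly one local solution $\{\nu^i_S\}$.
\item $L_0$ has a representing Radon measure carried by $D$, whereas $L_1$ has none carried by $V'_q$.
\item There are $\eps_0,C_0>0$ such that, for all $S\in J$ and $a\in S\cap\mathcal P_d$,
$$
\nu^0_S(|a|\ge1)\le\eps_0\quad\Longrightarrow\quad\int|a|^r\dd\nu^1_S\le C_0 .
$$
\end{enumerate}
Consequently, the equivalence in Theorem~\ref{main} fails in degree $d$, whatever class of gauges on $H_{\le d}$ is used in place of the gauges of finite trace.
\end{thm}

The proof uses Lemmas~\ref{block} and~\ref{anti} below. A \emph{random functional} is a map $Y$ from a probability space to $V^*$ such that each $Y(v)$ is measurable.

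\begin{proof}
Apply Lemma~\ref{block} with $\eta_n:=e^{-n^2}$. We obtain a seminorm $\sigma$, sets $F_n\in\F(q)$ and random functionals $Y_n,Z_n$. Here $Y_n$ is symmetric, $|Y_n(v)|\le\sigma(v)$, $\|Y_n\|_{F_n}\ge\frac12$, $Z_n\in D$, and
\begin{equation}\label{dom}
\EE|a(Y_n)|^r\le\eta_n\,\EE|a(Z_n)|^r\qquad(a\in\mathcal P_d,\ a(0)=0).
\end{equation}
Let $b_n$ be $\{0,1\}$-valued with $\PP(b_n=1)=\eta_n/(1+2\eta_n)$. We take all the $Y_n,Z_n,b_n$ independent.

\smallskip\noindent\emph{Step 1: the functional $L_1$.}
For $v\in V$, \eqref{dom} gives $\EE|Y_n(v)|\le\sigma(v)^{1-r}q(v)^r\eta_n$. As $e^y\le1+ye^y$ for $y\ge0$, we get
$$
\EE\exp\Big(\sum_nn|Y_n(v)|\Big)\le\prod_n\Big(1+ne^{n\sigma(v)-n^2}\sigma(v)^{1-r}q(v)^r\Big)<\infty .
$$
Thus, on each finite dimensional subspace $W$, the series $Y:=\sum_nnY_n$ converges almost surely to a random element of $W^*$ with finite exponential moments. Define $L_1(a):=\EE\,a(Y)$. A measure on $W^*$ with finite exponential moments is determined by its moments. Hence the laws of the $Y|_W$ form the only local solution for $L_1$.

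Let $\tilde Y$ be obtained from $Y$ by changing the sign of the $n$-th term. It has the same finite dimensional laws as $Y$, and
$$
n\le2n\|Y_n\|_{F_n}\le\|Y\|_{F_n}+\|\tilde Y\|_{F_n}.
$$
So $\PP(\|Y\|_{F_n}\ge n/2)\ge\frac12$. A representing measure $\nu$ for $L_1$ must have the laws of the $Y|_W$ as its marginals. Therefore $\nu(q'\ge n/2)\ge\frac12$ for all $n$, and $\nu(V'_q)\le\frac12$.

\smallskip\noindent\emph{Step 2: domination of the sum.}
Let $a\in\mathcal P_d$ be arbitrary. Apply \eqref{dom} to $x\mapsto a(nx)-a(0)$ and use the subadditivity of $|\cdot|^r$ twice. This gives
$$
\EE|a(nY_n)|^r\le(1+\eta_n)|a(0)|^r+\eta_n\EE|a(nZ_n)|^r=(1+2\eta_n)\,\EE|a(nb_nZ_n)|^r .
$$
The space $\mathcal P_d$ is invariant under translations of $V^*$. By independence, we may therefore replace the terms of a partial sum one at a time. With $C_1:=\prod_n(1+2\eta_n)$ we obtain
$$
\EE\Big|a\Big(\sum_{n\le N}nY_n\Big)\Big|^r\le C_1\,\EE\Big|a\Big(\sum_{n\le N}nb_nZ_n\Big)\Big|^r .
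$$

Now let $a_1,\dots,a_l\in H_{\le d}$. Since $dr\le1$, homogeneity gives
$$
\sum_i|a_i(z)|^r\le(1+q'(z))\max_D\sum_i|a_i|^r\qquad(z\in V'_q).
$$
Also $q'(\sum_{n\le N}nb_nZ_n)\le\sum_nnb_n$. Fatou's lemma yields
$$
\sum_i\EE|a_i(Y)|^r\le C_2\max_D\sum_i|a_i|^r,\qquad C_2:=C_1\Big(1+\sum_nn\eta_n\Big).
$$
Apply Lemma~\ref{sep} to the functions $C_2\sum_i|a_i|^r-\sum_i\EE|a_i(Y)|^r$ on $D$. We get a Radon probability $m$ on $D$ with
\begin{equation}\label{domY}
\EE|a(Y)|^r\le C_2\int_D|a|^r\dd m\qquad(a\in H_{\le d}).
\end{equation}

\smallskip\noindent\emph{Step 3: the functional $L_0$.}
Let $\nu^0$, $\eps_0$ and $C_3$ be given by Lemma~\ref{anti} for this $m$, and put $L_0(a):=\int a\dd\nu^0$. The marginals of $\nu^0$ are compactly supported, so they form the only local solution for $L_0$. This completes (i) and (ii). If $a\in\mathcal P_d$ has homogeneous components $a_0,\dots,a_d$ and $\nu^0(|a|\ge1)\le\eps_0$, then \eqref{domY} and Lemma~\ref{anti} give
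$$
\EE|a(Y)|^r\le\sum_{k=0}^d\EE|a_k(Y)|^r\le1+dC_2C_3=:C_0 .
$$
This is (iii).

Finally, suppose that the equivalence in Theorem~\ref{main} holds for some class of gauges on $H_{\le d}$. By (i) and (ii), $\{\nu_S^0\}$ is $p$-concentrated for some $p$ in this class. Let $\delta_0$ correspond to $\eps_0$ in \eqref{conc}. If $t\ge1$, $a\in S\cap H_{\le d}$ and $p(a)\le\delta_0/t$, then $p(ta)\le\delta_0$. So (iii) gives $\nu^1_S(|a|\ge1)\le C_0t^{-r}$. Hence $\{\nu^1_S\}$ is $p$-concentrated too, which contradicts (ii).
\end{proof}

The last argument also excludes criteria in which the sets $\{p\le\delta\}$ are replaced by the neighbourhoods of $0$ for a vector topology on $\mathcal P_d$.

For the three lemmas, put $\Gamma:=\{0,\frac1d,\dots,1\}$. By equivalence of norms there is $c=c(d)\in(0,1]$ such that
\begin{equation}\label{grid}
\max_{t\in\Gamma}\Big|\sum_{k=0}^df_kt^k\Big|\ge c\max_k|f_k|\qquad\text{for all }f_0,\dots,f_d\in\RR .
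\end{equation}
Let $\Phi$ be the convex cone of finite sums $\sum_i|a_i|^r$ with $a_i\in\mathcal P_d$ and $a_i(0)=0$. For $C\ge1$, call a set $G\subseteq V^*$ \emph{$C$-detectable} if some $\phi\in\Phi$ satisfies $\phi\ge1$ on $G$ and $\phi\le C$ on $D$.

\begin{lem}\label{homog}
There is $M=M(d)$ such that, for every $C$-detectable set $G$, some finite sum $\psi=\sum_j[h_j]^r$ with $h_j\in H_{\le d}$ satisfies $\psi\ge1$ on $G$ and $\psi\le MC$ on $D$.
\end{lem}

\begin{proof}
Let $\phi=\sum_i|a_i|^r$ detect $G$. Let $a_{ik}$ be the component of degree $k$ of $a_i$, and put $\phi_k:=\sum_i|a_{ik}|^r$ for $1\le k\le d$. Applying \eqref{grid} to $t\mapsto a_i(tx)$ gives $\phi_k\le(d+1)c^{-r}C$ on $D$. By Lemma~\ref{levy} with $(\alpha,\beta)=(r/k,r)$, there are $h_{jk}\in H_k$ with
$$
(d\phi_k)^{1/k}\le\sum_j[h_{jk}]^r\le2(d\phi_k)^{1/k}.
$$
Put $\psi:=\sum_{j,k}[h_{jk}]^r$. On $G$ we have $\sum_k\phi_k\ge\phi\ge1$, so $\psi\ge1$. On $D$ we have $\psi\le2d^2(d+1)c^{-r}C$.
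\end{proof}

\begin{lem}\label{block}
Under the hypotheses of Theorem~\ref{sharp} there is a seminorm $\sigma$ on $V$ with the following property. For each $\eta\in(0,1)$ there are $F\in\F(q)$, a symmetric random functional $Y$ and a $D$-valued random functional $Z$ such that $|Y(v)|\le\sigma(v)$ for all $v\in V$, $\|Y\|_F\ge\frac12$, and
$$
\EE\,\phi(Y)\le\eta\,\EE\,\phi(Z)\qquad\text{for all }\phi\in\Phi.
$$
\end{lem}

\begin{proof}
It suffices to find $F\in\F(q)$ and a symmetric compact set
$$
G\subseteq\{x\in V^*:|x(v)|\le\sigma(v)\text{ for all }v,\ \|x\|_F\ge\tfrac12\}
$$
that is not $\eta^{-1}$-detectable. Indeed, such a set is non-empty, and $\min_G\phi\le\eta\max_D\phi$ for all $\phi\in\Phi$. Apply Lemma~\ref{sep} to the functions $(y,z)\mapsto\eta\phi(z)-\phi(y)$ on $G\times D$. Since $\Phi$ is invariant under $x\mapsto-x$, the symmetrized marginals of the resulting measure can serve as the laws of $Y$ and $Z$.

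\smallskip\noindent\emph{Case 1: $(V,q)$ has the BAP.}
Suppose that the $q'$-unit sphere of every finite dimensional subspace $N\subseteq V'_q$ is $\eta^{-1}$-detectable. Given $F\in\F(q)$, choose $P=\sum_jx_j(\cdot)v_j$ as in \eqref{BAP} with $\sum_{w\in F}q(w-Pw)^r\le1$. Let $N$ be the span of the $x_j$, so that $x\circ P\in N$ for all $x\in V^*$. Take $\psi$ from Lemma~\ref{homog} for the unit sphere of $N$. By homogeneity, $\psi\ge(q')^r$ on $N$. The function
$$
\phi(x):=\psi(x\circ P)+\sum_{w\in F}|x(w-Pw)|^r
$$
is a finite sum of terms $[a]^r$ with $a\in H_{\le d}$. For $w\in F$ and $x\in V^*$,
$$
|x(w)|^r\le q'(x\circ P)^r+|x(w-Pw)|^r\le\phi(x).
$$
On $D$ we have $\phi\le\lambda^rM\eta^{-1}+1$. Hence $\deg q\le d$, a contradiction.

So the unit sphere $G$ of some $N$ is not $\eta^{-1}$-detectable. By compactness there is $F\in\F(q)$ with $\|\cdot\|_F\ge\frac12$ on $G$. We take $\sigma:=q$.

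\smallskip\noindent\emph{Case 2: $V$ has countable dimension.}
By Case 1 we may assume that $V$ has an infinite basis $v_1,v_2,\dots$, scaled so that $q(v_j)\le1$. Put $\sigma(\sum_jt_jv_j):=\sum_j2^{j/r}|t_j|$. If all the sets $G_F:=\{x\in V^*:\|x\|_F=1\}$ were $(\eta^{-1}+1)$-detectable, then Lemma~\ref{homog} and homogeneity would give $\deg q\le d$. Fix $F\in\F(q)$ for which $G_F$ is not, and consider the symmetric compact set
$$
G:=\{x\in G_F:|x(v_j)|^r\le2^j\text{ for all }j\}.
$$
Suppose that some $\phi\in\Phi$ satisfies $\phi\ge1$ on $G$ and $\phi\le\eta^{-1}$ on $D$. Choose $n$ so that $\phi$ and $F$ involve only $v_1,\dots,v_n$, and put
$$
\tilde\phi(x):=\phi(x)+\sum_{j\le n}2^{-j}|x(v_j)|^r .
$$
Then $\tilde\phi\le\eta^{-1}+1$ on $D$. Let $x\in G_F$. If $|x(v_j)|^r>2^j$ for some $j\le n$, then $\tilde\phi(x)\ge1$. Otherwise $x$ agrees on $v_1,\dots,v_n$ with an element of $G$, and again $\tilde\phi(x)\ge1$. This contradicts the choice of $F$.
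\end{proof}

\begin{lem}\label{anti}
Put $\eps_0:=\frac12(d+1)^{-2}$ and $C_3:=4c^{-2r}$. For every Radon probability $m$ on $D$ there is a Radon probability $\nu^0$ on $D$ with the following property. If $a\in\mathcal P_d$ has homogeneous components $a_0,\dots,a_d$ and $\nu^0(|a|\ge1)\le\eps_0$, then
$$
|a_0|<1\qquad\text{and}\qquad\int_D|a_k|^r\dd m\le C_3\quad(1\le k\le d).
$$
\end{lem}

\begin{proof}
Let $x_1,x_2,\dots$ have law $m$ and let $U_0,U_1,\dots$ be uniform on $\Gamma$, all independent. We realize them as the coordinates of the Radon product measure on a compact product space. Put
$$
z:=\sum_{j\ge1}(2j)^{-2}U_jx_j .
$$
Since $\sum_j(2j)^{-2}<1$, this is a continuous map into $D$. Hence the law $\nu^0$ of $U_0z$ is a Radon probability on $D$.

Let $\nu^0(|a|\ge1)\le\eps_0$. As $\PP(U_0=0)>\eps_0$, we have $|a_0|<1$. Fix $k\ge1$ and set
$$
M_k:=\max_{j\ge1}\,(2j)^{-2k}|a_k(x_j)|.
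$$
The maximum exists because $a_k$ is bounded on $D$. Condition on all the $x_i$, and let $j$ be the first index where it is attained. As a polynomial in $U_j$, the quantity $a_k(z)$ has the coefficient $(2j)^{-2k}a_k(x_j)$ in degree $k$, whatever the values of the other $U_i$. By \eqref{grid}, $|a_k(z)|\ge cM_k$ with conditional probability at least $(d+1)^{-1}$. Applying \eqref{grid} once more, now in the variable $U_0$, we find that $|a(U_0z)|\ge c^2M_k$ with conditional probability at least $(d+1)^{-2}$. Consequently
$$
\PP(c^2M_k\ge1)\le(d+1)^2\eps_0=\tfrac12 .
$$

Let $f:=\frac12(c^2|a_k|)^{1/(2k)}$. If $c^2M_k<1$, then $f(x_j)<j$ for all $j$. Thus
$$
\tfrac12\le\prod_{j\ge1}\big(1-m(f\ge j)\big)\le\exp\Big(-\sum_{j\ge1}m(f\ge j)\Big)\le\exp\Big(1-\int f\dd m\Big).
$$
So $\int f\dd m\le2$, that is, $\int(c^2|a_k|)^{1/(2k)}\dd m\le4$. Since $r\le1/(2k)$, Jensen's inequality gives $\int(c^2|a_k|)^r\dd m\le4$.
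\end{proof}

\subsection{The case when $\tau_V$ is locally convex}

The constant $\kappa_d$ in Lemma~\ref{tight} does not depend on $q$. The seminorm may therefore vary with $\eps$.

\begin{cor}\label{lcs}
Let $(V,\tau_V)$ be a metrizable or barrelled locally convex space generating $A$. Suppose that $\tau_V$ is induced by a directed family $\mathcal N$ of seminorms of degree at most $d\in\NN\cup\{\infty\}$. For a normalized linear functional $L$ on $A$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $L$ has a representing Radon measure carried by the characters in $K_Q$ that are $\tau_V$-continuous on $V$.
\item There is a local solution for $(L,Q)$ such that, for each $\eps>0$, condition \eqref{conc} holds for some $\delta>0$ and some gauge $p$ on $H_{\le d}$ of finite trace w.r.t.\ a member of $\mathcal N$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (b). By Lemma~\ref{tight}, Lemma~\ref{glue}(ii) applies with each $q_\eps$ a multiple of a member of $\mathcal N$. The resulting measure is carried by $K_Q\cap\bigcup_nX_{q_{1/n}}(A)$.

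Let $\nu$ be as in (a) and let $\eps>0$. We claim that $\nu(X_q(A))>1-\eps/2$ for some $q\in\mathcal N$. In the metrizable case, the dual of $V$ is an increasing countable union of spaces $V'_q$. In the barrelled case, $\nu$ is inner regular and compact sets of continuous functionals are equicontinuous. This proves the claim. Now define $p$ by \eqref{defp} and use \eqref{necessary}.
\end{proof}

For nuclear $V$ one may take $d=1$. The choice $d=\infty$ puts no restriction on the seminorms.

\section{The case of Lebesgue spaces and Schatten classes}\label{examples}

Throughout this section $1\le u\le\infty$ and $1/u+1/t=1$.

Our lower bounds rest on two facts. Suppose that $\deg q\le d<\infty$, with constants $s$ and $C$. On each finite dimensional subspace $N\subseteq V'_q$ we have $\|\cdot\|_F\ge q'/2$ for some $F\in\F(q)$. Hence there is a finite sum $\phi=\sum_i[a_i]^s$, with $a_i\in H_{\le d}$, such that
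\begin{equation}\label{local}
2^{-s}(q')^s\le\phi\le C(q')^s\qquad\text{on }N.
\end{equation}
The second fact is the equivalence of moments of Gaussian polynomials \cite[Chapters 5 and 6]{Ja97}. There is $c_0=c_0(s,d)>0$ such that every polynomial $f$ of degree at most $2d$ in independent standard Gaussian variables satisfies
\begin{equation}\label{hyper}
c_0(\EE f^2)^{s/(2k)}\le\EE|f|^{s/k}\le(\EE f^2)^{s/(2k)}\qquad(1\le k\le d).
\end{equation}

\begin{prop}\label{cotype}
If $V'_q$ contains uniformly isomorphic copies of $\ell_t^n$ for all $n$, then $\deg q\ge t/2$.
\end{prop}

\begin{proof}
Let $\deg q\le d<\infty$. Let $x_1,\dots,x_n\in V'_q$ and $G:=\sum_jg_jx_j$, where the $g_j$ are independent standard Gaussian variables. For $a\in H_k$, the coefficient of $g_j^k$ in $a(G)$ is $a(x_j)$. All other monomials of $a(G)$ are orthogonal to the $k$-th Hermite polynomial in $g_j$. So Bessel's inequality gives $\EE\,a(G)^2\ge\sum_ja(x_j)^2$. For $k\le d$, \eqref{hyper} then yields
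$$
\EE[a](G)^s\ge c_0\Big(\sum_j[a](x_j)^{2k}\Big)^{s/(2k)}\ge c_0\Big(\sum_j[a](x_j)^{2d}\Big)^{s/(2d)}.
$$
Sum this over the forms in \eqref{local}, with $N$ the span of the $x_j$. The triangle inequality in $\ell_{2d/s}^n$ gives
$$
C\,\EE\,q'(G)^s\ge c_0\Big(\sum_j\phi(x_j)^{2d/s}\Big)^{s/(2d)}\ge c_02^{-s}\Big(\sum_jq'(x_j)^{2d}\Big)^{s/(2d)}.
$$
Now let $(x_j)$ correspond to the unit vectors of $\ell_t^n$. Then $\EE\,q'(G)$ is $O(n^{1/t})$ if $t<\infty$ and $O(\sqrt{\log n})$ if $t=\infty$. The last term above is of order $n^{s/(2d)}$. Hence $t\le2d$.
\end{proof}

A Banach space is an \emph{$\mathcal L_u$-space} if, for some $\lambda$, each finite dimensional subspace lies in a subspace that is $\lambda$-isomorphic to some $\ell_u^n$. Examples are the spaces $L^u$, Hilbert spaces for $u=2$, and $C(K)$ and $C_0(\RR^n)$ for $u=\infty$. Every $\mathcal L_u$-space has the BAP, and its dual is an $\mathcal L_t$-space \cite{LP68,LR69}.

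\begin{thm}\label{Lp}
Suppose that the completion of $V/\ker q$ is an $\mathcal L_u$-space. Then $\deg q\le\lceil t/2\rceil$, with equality if this space is infinite dimensional. Here $\lceil\infty\rceil=\infty$.
\end{thm}

\begin{proof}
The lower bound is Proposition~\ref{cotype}. For the upper bound let $t<\infty$, $k:=\lceil t/2\rceil$ and $F\in\F(q)$. There is an operator of norm at most $\lambda$ from some $\ell_u^n$ to the completion which maps a point $c_w$ of the unit ball to the class of $w$, for each $w\in F$. Approximate the images of the unit vectors by $e_1,\dots,e_n\in V$. We can do this so closely that $q(\sum_iy_ie_i)\le2\lambda\|y\|_u$ for all $y$, and that the remainders $w':=w-\sum_ic_{w,i}e_i$ satisfy $\sum_{w\in F}q(w')^t\le1$.

Let $(v_j)$ list the vectors $2e_i$ and $2w'$. H\"older's inequality and duality give
\begin{equation}\label{Lpineq}
\|x\|_F^t\le\sum_j|x(v_j)|^t\quad(x\in V^*),\qquad\sum_j|x(v_j)|^t\le(4\lambda)^t+2^t\quad(x\in D).
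\end{equation}
Apply Lemma~\ref{levy} with $(\alpha,\beta)=(1/k,t/k)$ to the vector $(x(v_j)^k)_j$. We get forms $a_i\in H_k$ such that $\sum_i[a_i](x)$ lies between $(\sum_j|x(v_j)|^t)^{1/t}$ and twice this number. So Definition~\ref{degree} is satisfied with $d=k$ and $s=1$.
\end{proof}

For $1<u<\infty$ the criterion can be stated with an ordinary seminorm on a single homogeneous component.

\begin{cor}
Let $A$ be generated by $V$, and let the completion of $V/\ker q$ be an $\mathcal L_u$-space with $1<u<\infty$. Put $k:=\lceil t/2\rceil$. A normalized linear functional $L$ has a representing Radon measure carried by $K_Q\cap X_q(A)$ if and only if there is a $\varrho^{1/k}$-concentrated local solution for $(L,Q)$, for some seminorm $\varrho$ on $H_k$ satisfying
$$
\sum_i\varrho(a_i)\le\max_D\sum_i|a_i|\qquad\text{for all finite families }(a_i)\text{ in }H_k .
$$
\end{cor}

\begin{proof}
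Given $\nu$, put $\varrho(a):=\int|a|(1+q')^{-k}\dd\nu$. This seminorm satisfies the displayed inequality. Concentration follows from $\nu(|a|\ge1)\le\nu(q'>R)+(1+R)^k\varrho(a)$.

Conversely, $p:=\varrho^{1/k}$ satisfies $\tr_k(p/q)\le1$, and $k<t\le2k$. Let $\mu$ be as in Lemma~\ref{glue}. Apply Lemma~\ref{minlos}, with $r=k$ and $s=t$, to the forms $v_j^k$ from \eqref{Lpineq}. For each $\eps>0$ this gives $R$ with $\mu(\|\cdot\|_F>R)\le32\eps$ for all $F\in\F(q)$. Now use Lemma~\ref{glue}(ii).
\end{proof}

The bound of Proposition~\ref{cotype} need not be attained. Let $\mathcal S_u$ be the Schatten class of operators on real $\ell_2$, where $\mathcal S_\infty$ denotes the compact operators. It has the BAP, and its dual norm is the Schatten norm of exponent $t$.

\begin{thm}
If $q$ is the norm of $V=\mathcal S_u$, then $\deg q=t/2$ when $t$ is an even integer, and $\deg q=\infty$ otherwise.
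\end{thm}

\begin{proof}
Diagonal matrices and Proposition~\ref{cotype} give $\deg q\ge t/2$. This settles $t=\infty$.

Let $t=2k$ and $F\in\F(q)$. Write $x_N$ for the upper left $N\times N$ corner of a matrix. This also makes sense for $x\in V^*$, by evaluating on matrix units. Choose $N$ with $\sum_{w\in F}q(w-w_N)\le1$. The function
$$
q'(x_N)+\sum_{w\in F}|x(w-w_N)|
$$
dominates $\|x\|_F$ on $V^*$ and is at most $2$ on $D$. Moreover, $q'(x_N)^{2k}$ is the sum of the squares of the entries of the alternating product $x_Nx_N^\top x_N\cdots$ with $k$ factors. These entries are forms of degree $k$. Lemma~\ref{levy} with $(\alpha,\beta)=(1/k,2)$ now gives $\deg q\le k$.

Finally, let $\tau:=t/2$ be finite and not an integer, and suppose that $\deg q\le d<\infty$. For a finite sequence $y=(y_j)$ of positive numbers put
$$
\Sigma_l(y):=\sum_jy_j^l,\qquad G_y:=\frac1N\sum_j\sqrt{y_j}\,g_jh_j^\top ,
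$$
where the $g_j,h_j$ are independent standard Gaussian vectors in $\RR^N$. The matrices $g_jh_j^\top$ are independent and have the same symmetric law. So the joint cumulants of the entries of $G_y$ vanish in odd orders, and in order $2l$ they depend on $y$ only through $\Sigma_l(y)$.

Suppose that $\Sigma_l(y)=\Sigma_l(z)$ for $l=1,\dots,d$. Then $\EE\,a(G_y)^2=\EE\,a(G_z)^2$ for all $a\in H_{\le d}$. By \eqref{local} and \eqref{hyper},
$$
\EE\,q'(G_y)^s\le2^sCc_0^{-1}\,\EE\,q'(G_z)^s .
$$
As $N\to\infty$, the Gram matrices of $(g_j/\sqrt N)_j$ and $(h_j/\sqrt N)_j$ tend to the identity in probability. Hence $q'(G_y)\to\Sigma_\tau(y)^{1/t}$ in probability. These variables are bounded in $L^2$, because $q'(G_y)\le N^{-1}\sum_j\sqrt{y_j}\,\|g_j\|_2\|h_j\|_2$. Passing to the limit gives
\begin{equation}\label{powers}
\Sigma_\tau(y)\le C'\,\Sigma_\tau(z),
\end{equation}
with $C'$ independent of $y$ and $z$.

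To contradict this, take an integer $b\ge2$ and expand
$$
f(\zeta):=\prod_{\substack{1\le l\le d\\ l<\tau}}\Big(1-\frac{b^l}\zeta\Big)\prod_{\substack{1\le l\le d\\ l>\tau}}\Big(1-\frac\zeta{b^l}\Big)=\sum_jf_j\zeta^j .
$$
Let $n\in\NN$ be a common denominator of the rational numbers $f_j$. Let $y$ contain $b^j$ with multiplicity $n\max(f_j,0)$, and let $z$ contain it with multiplicity $n\max(-f_j,0)$. Then $\Sigma_l(y)-\Sigma_l(z)=nf(b^l)=0$ for $l=1,\dots,d$. On the other hand,
$$
\frac{\Sigma_\tau(y)-\Sigma_\tau(z)}n=\prod_{l=1}^d(1-b^{-|l-\tau|}),\qquad
\frac{\Sigma_\tau(y)+\Sigma_\tau(z)}n\le\prod_{l=1}^d(1+b^{-|l-\tau|}).
$$
Both products tend to $1$ as $b\to\infty$. Thus $\Sigma_\tau(z)/\Sigma_\tau(y)\to0$, contrary to \eqref{powers}.
\end{proof}

\begin{rem}\label{noAP}
We do not know whether Theorem~\ref{sharp} holds for spaces of uncountable dimension without the BAP. Its conclusion does hold for every $(V,q)$ whose dual contains the spaces $\ell_t^n$ uniformly for some $t>2d$. Indeed, the proof of Proposition~\ref{cotype} uses the degree only through \eqref{local}. By Lemma~\ref{homog}, \eqref{local} holds as soon as all finite dimensional unit spheres in $V'_q$ are $\eta^{-1}$-detectable for one $\eta$. So for each $\eta$ some sphere is not, and this is all that the BAP was used for in Lemma~\ref{block}.
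\end{rem}

\section{Appendix}

For Hilbertian seminorms $p$ and $q$, the trace $\tr(p/q)$ of \cite[Definition 1.2]{IKKM} is the supremum of $\sum_jp(e_j)^2$ over all finite $q$-orthonormal families $(e_j)$ if $\ker q\subseteq\ker p$, and is infinite otherwise. We compare it with Definition~\ref{gauge}. The argument is the classical one identifying summing operators between Hilbert spaces with Hilbert--Schmidt operators.

\begin{prop}\label{hilbert}
Let $q$ be a Hilbertian seminorm on $V$.
\begin{enumerate}[label=(\roman*)]
\item If $p$ is a Hilbertian seminorm with $\tr(p/q)<\infty$, then $\tr_r(p/q)<\infty$ for all $r\in(0,1]$.
\item If $p$ is a gauge on $V$ with $\tr_1(p/q)<\infty$, then $p\le\tilde p$ for a Hilbertian seminorm $\tilde p$ with $\tr(\tilde p/q)<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $W$ be the span of $v_1,\dots,v_n\in V$. Choose a $q$-orthonormal and $p$-orthogonal family $(e_j)$ in $W$ that spans $W$ modulo $\ker q$. With independent random signs $\epsilon_j$, put $x:=\sum_j\epsilon_jp(e_j)\langle\cdot,e_j\rangle_q$. Then $q'(x)^2\le\tr(p/q)$ and $\EE\,x(v)^2=p(v)^2$ for $v\in W$. By Khintchine's inequality there is a constant $K_r$, depending only on $r$, with
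$$
\sum_ip(v_i)^r\le K_r\,\EE\sum_i|x(v_i)|^r\le K_r\,\tr(p/q)^{r/2}\max_{y\in D}\sum_i|y(v_i)|^r .
$$

(ii) Let $T:=\tr_1(p/q)$ and take $m$ as in \eqref{pietsch}. The Hilbertian seminorm $\tilde p(v):=T\big(\int_Dx(v)^2\dd m(x)\big)^{1/2}$ dominates $p$. Bessel's inequality gives $\sum_jx(e_j)^2\le1$ for $x\in D$ and every $q$-orthonormal family $(e_j)$. Since $\tilde p$ vanishes on $\ker q$, we conclude that $\tr(\tilde p/q)\le T^2$.
\end{proof}

\end{document}
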